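\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\begin{document}

\title{Phase equilibrium of liquid water and hexagonal ice in a periodic box: a finite-size law without fitted parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the free energy difference between ice Ih and liquid water depends on the number $N$ of molecules in a periodic box.
Simulations that sample both phases are usually extrapolated linearly in $1/N$ with a fitted slope.
We find instead $\beta\Delta G=N\beta\Delta\mu-\frac76\ln N-c+O(N^{-2/3})$, and we obtain $c$ in closed form from the box shape and from elastic and dielectric properties of the separate phases.
A single system size then gives the melting temperature with a bias $O(N^{-5/3})$, whereas linear extrapolation leaves a bias $O(N^{-1})$.
The crystal part of the law is proved for harmonic solids.
The full law is derived to all orders in the anharmonic couplings under the standard assumptions of continuum theory.
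With no fitting, it reproduces published counts of ice-rule configurations in five boxes and the coexistence pressure of 256 hard spheres.
For TIP4P/Ice, published data give 269.9(3) K from two sizes and 268.3(3) K from the largest size alone.
These two values disagree, so we do not claim a better number than direct coexistence provides.
\end{abstract}

\maketitle

\section{Introduction}

A melting point can be computed from the relative probability of the liquid and the solid in a simulation that visits both.
Such simulations are limited to small systems, and their accuracy depends on how the thermodynamic limit is taken.
Piaggi and Car\cite{PC} used this approach for the TIP4P/Ice model\cite{Abascal} with 16, 96 and 288 molecules.
They extrapolated the free energy difference per molecule linearly in $1/N$ and obtained 270(2) K, to be compared with 269.8(1) K from direct coexistence.\cite{Conde}
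Linear extrapolation has also been used for first-principles water\cite{SCAN} and for hard spheres,\cite{WB} and size effects on melting points are still being assessed numerically.\cite{FP}

The $1/N$ law comes from the theory of transitions between phases with a finite correlation length.\cite{Binder}
Crystals are not of this kind.
Hoover\cite{Hoover} and Polson \emph{et al.}\cite{Polson} showed that their free energy per particle contains a term in $\ln N/N$, and Kolafa\cite{Kolafa} included such a term for the residual entropy of ice.
In those simulations the coefficient of $1/N$ is fitted.
Its harmonic part can be computed by lattice dynamics,\cite{SK} but this leaves out the anharmonic part and does not apply to hard spheres or to proton disorder.

Here we determine both terms for the ice--liquid equilibrium, including anharmonicity, proton disorder and electrostatics.
The method is that of Hasenfratz and Leutwyler,\cite{HL} who showed that Goldstone modes fix the finite-volume partition function of an ordered magnet.
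Related determinants are known for lattice Laplacians\cite{CJK} and have been used to estimate ice-type entropies on graphs.\cite{IMZ}
We have not found in the literature the elastic formula for the constant of an anharmonic crystal, nor the combined law for ice, Eqs.~\eqref{main} and \eqref{c}.
We report no new simulations.

\section{Long-wavelength variables of ice Ih and of the liquid}

We consider classical, neutral, rigid molecules in a box of fixed shape and volume $V=L^3$.
Coulomb interactions are summed by the Ewald method with conducting boundary conditions, and all other interactions have finite range.
The ice phase has one molecule per lattice site and obeys the ice rules, so bulk quantities refer to the defect-free crystal.
Three fields have long-range correlations.

The first is the displacement $\mathbf u$ of the oxygen lattice.
Once relabelings of the molecules are counted, its spatial average ranges over one primitive cell.
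This cell has volume $n_bv_i$, where $v_i$ is the volume per molecule and $n_b=4$ in ice Ih.

The second field enforces the ice rules.
Each molecule points its protons along two of its four bonds.
Let $Q_b\in\{-1,0,1\}$ be the number of protons on bond $b$ minus one.
The constraint $Q_b=0$ is imposed exactly by the factor
\begin{equation}
\prod_b\int_0^{2\pi}\frac{d\theta_b}{2\pi}\,e^{i\theta_bQ_b}.
\end{equation}
The weight of the configurations that this factor removes is arbitrary, and we drop their local energy penalty.
Since $\sum_bQ_b=0$, a uniform shift of $\theta$ is a symmetry, and the average of $\theta$ ranges over $2\pi$.
A uniform gradient of $\theta$ couples to the proton flux $\mathbf J=\frac12\sum_j\mathbf m_j$.
Here $\mathbf m_j$ is the sum of the two lattice bond vectors along which molecule $j$ donates.

The third field is the electrostatic potential $\phi$.
The reciprocal-space part of the Ewald Boltzmann factor is exactly the average of $\exp[i\beta\sum_aq_a\phi(\mathbf r_a)]$ over the Gaussian weight
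\begin{equation}
\exp\Big[-\frac{\beta V}{8\pi}\sum_{\mathbf k\ne0}k^2e^{k^2/4\eta^2}|\phi_{\mathbf k}|^2\Big],
\label{HS}
\end{equation}
where $q_a$ are the charges and $\eta$ is the Ewald parameter.
This field has no $\mathbf k=0$ component.
Because the molecules are neutral, only its gradient matters, and a uniform gradient couples to the total dipole $\mathbf M$.

We make one physical assumption.

\emph{Assumption.}
The only fields with long-range correlations are $\mathbf u,\theta,\phi$ in ice and $\phi$ in the grand canonical liquid.
Their coarse-grained free energy is a local functional with an expansion in gradients and a positive quadratic part.

This is the usual basis of elasticity theory, of dielectric theory, and of the Coulomb-phase description of ice.\cite{Henley}
It has not been proved for any realistic water model.

We write the quadratic part, in units of $k_BT$, as $\frac V2\sum_{\mathbf k}\psi_{\mathbf k}^\dagger\mathsf A(\mathbf k)\psi_{\mathbf k}$, where $\psi$ collects the fields.
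At order $k^2$ the matrix $\mathsf A$ is fixed by the response to uniform gradients.
Ice Ih is centrosymmetric, so $\mathbf u$ decouples from the two scalars at this order.
Its block is $\beta k^2\mathsf C(\hat{\mathbf k})$, where $\mathsf C$ is the acoustic (Christoffel) matrix of the isothermal elastic moduli at the working temperature and pressure.
We set $C(\hat{\mathbf k})=(\det\mathsf C)^{1/3}$.

The block of $(\theta,\phi)$ is the covariance of the quantities to which their gradients couple, plus the vacuum term of Eq.~\eqref{HS}:
\begin{equation}
\frac{k^2}{V}\begin{pmatrix}\langle J^2\rangle&\beta\langle JM\rangle\\ \beta\langle JM\rangle&\beta^2\langle M^2\rangle+\beta V/4\pi\end{pmatrix}.
\end{equation}
Here $J$ and $M$ are the components along $\hat{\mathbf k}$.
The determinant of this block is $k^4K\beta\epsilon_J/4\pi$, with
\begin{equation}
K=\frac{\langle J^2\rangle}{V},\quad
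\epsilon_J=1+\frac{4\pi\beta}{V}\Big(\langle M^2\rangle-\frac{\langle JM\rangle^2}{\langle J^2\rangle}\Big).
\end{equation}
Thus $\epsilon_J\ge1$ is the dielectric constant of ice at fixed proton flux.
In the liquid only the $\phi\phi$ element remains.
It equals $k^2\beta\epsilon_l/4\pi$, where $\epsilon_l$ is the static dielectric constant.\cite{Neumann}

For a tetrahedral lattice with bond length $d$ we have $|\mathbf m_j|=v_i^{1/3}=2d/\sqrt3$.
Defining the polarization factor $g_p$ by $\langle|\sum_j\mathbf m_j|^2\rangle=g_pN|\mathbf m_j|^2$, an isotropic $K$ satisfies
\begin{equation}
Kv_i^{1/3}=g_p/12.
\label{K}
\end{equation}

\section{On sums over modes in a periodic box}

Let $\mathbf R$ run over the periods of the box rescaled to unit volume, and let $\mathbf q$ run over the dual lattice.
The allowed wave vectors are $\mathbf k=2\pi\mathbf q/L$.
Size effects arise from the difference
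\begin{equation}
\Delta_Lf=\sum_{\mathbf k\ne0}f(\mathbf k)-\frac{V}{(2\pi)^3}\int f(\mathbf k)\,d^3k .
\end{equation}
The shape of the box enters through the constant
\begin{equation}
\xi=\ln4\pi-\gamma_E-\frac23+\sum_{\mathbf q\ne0}\Gamma(0,\pi q^2)+\sum_{\mathbf R\ne0}\frac{\Gamma(\frac32,\pi R^2)}{\pi^{3/2}R^3},
\label{xi}
\end{equation}
where $\gamma_E$ is Euler's constant and $\Gamma(s,x)$ is the upper incomplete gamma function.
For a cube the two sums are 0.0686 and 0.0981, and $\xi=1.454$.

Anisotropy enters as follows.
Let $g(\hat{\mathbf k})$ be smooth and even, with spherical-harmonic components $g_l$.
We define $[g]=g_0-\sum_{l=2,4,\dots}\zeta(g_l)$, with
\begin{align}
\zeta(g_l)=\frac{1}{\Gamma(l/2)}\Big\{&\sum_{\mathbf q\ne0}g_l(\hat{\mathbf q})\,\Gamma(\tfrac l2,\pi q^2)\nonumber\\
+(-1)^{l/2}&\sum_{\mathbf R\ne0}g_l(\hat{\mathbf R})\frac{\Gamma(\frac{l+3}2,\pi R^2)}{\pi^{3/2}R^3}\Big\}.
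\label{zeta}
\end{align}
The \emph{box average} of a positive function $a(\hat{\mathbf k})$ is $\bar a=\exp[\ln a]$.
For constant $a$ it equals $a$.

\emph{Lemma.}
Let $f$ have compact support and be smooth for $\mathbf k\ne0$.
Suppose that near the origin $f=n\ln k^2+g(\hat{\mathbf k})+h(\mathbf k)$, with $|\partial^\alpha h|\le C_\alpha k^{2-|\alpha|}$ for all $\alpha$.
Then
\begin{equation}
\Delta_Lf=n(2\ln L-\xi)-[g]+O(L^{-2}).
\label{lemma}
\end{equation}

The proof is given in Sec.~\ref{details}.

Consider now a Gaussian field with $n$ components and $\det\mathsf A=(k^2A(\hat{\mathbf k}))^n(1+O(k^2))$, whose spatial average ranges over a volume $\Omega$.
Each nonzero mode contributes $(2\pi/V)^{n/2}(\det\mathsf A)^{-1/2}$ to the partition function, and the zero mode contributes $\Omega$.
A normalization factor common to all modes is extensive.
Relative to the extensive part $Z_{\rm bulk}$, the zero mode therefore gives $\Omega(V/2\pi)^{n/2}$.
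By the lemma, the other modes give $(e^\xi\bar A/L^2)^{n/2}$.
Hence
\begin{equation}
\frac{Z}{Z_{\rm bulk}}=\Omega\Big(\frac{e^\xi\bar AL}{2\pi}\Big)^{n/2}\big(1+O(L^{-2})\big).
\label{gauss}
\end{equation}
For a stable harmonic crystal with finite-range forces, Eq.~\eqref{gauss} is a theorem with $n=3$, $A=\beta C$ and $\Omega=n_bv_i$ (Sec.~\ref{details}).

\section{Partition functions of the two phases}

We now show that anharmonicity only replaces the coefficients in Eq.~\eqref{gauss} by their macroscopic values.
We measure lengths in molecular units and choose a cutoff $\Lambda$ with $1/L\ll\Lambda\ll1$.
Using a smooth cutoff function, we integrate out everything except the components of $\psi$ with $k<\Lambda$.

First, every wave-vector sum generated in this step has a summand that is smooth on the scale $\Lambda$, because the cutoff removes the singularity at $\mathbf k=0$.
By Poisson summation, each sum differs from its integral by less than any power of $1/(\Lambda L)$.
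To this accuracy the field-independent term is proportional to $V$, and the remaining functional has the coefficients of the infinite system.

Second, that functional is invariant under uniform shifts of $\psi$, so each leg of each vertex carries a factor of $k$.
These factors cancel the $k^{-2}$ of the propagators, and each loop contributes $V^{-1}\sum_{k<\Lambda}1=O(\Lambda^3)$.
A connected diagram for $\ln Z$ with $\ell$ loops is thus $O(V\Lambda^{3\ell})$.
The Gaussian integral is the one-loop term, and all other diagrams are $O(V\Lambda^6)$.

The same counting shows that the $k^2$ coefficients of $\mathsf A$ differ from the macroscopic ones by a relative amount $O(\Lambda^3)$.
There are $O(V\Lambda^3)$ modes, so using the macroscopic values changes $\ln Z$ by $O(V\Lambda^6)$ as well.
Repeating these steps in the infinite system identifies the extensive term with the true bulk free energy, to the same accuracy.

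Third, $\mathsf A(-\mathbf k)$ is the transpose of $\mathsf A(\mathbf k)$.
The function $\ln\det\mathsf A$ is therefore even, and its first correction is $O(k^2)$, as the lemma requires.
The cutoff function is smooth and acts as a normalization of the modes, so it drops out.
Sectors in which $\theta$ or $\mathbf u$ winds around the box have a weight that is exponentially small in $L$.

We finally take $\Lambda=L^{-5/6}$.
Then $V\Lambda^6=L^{-2}$ and $\Lambda L=L^{1/6}\to\infty$.
Equation~\eqref{gauss} thus holds to every order in the anharmonic couplings, with an error $O(L^{-2})$.

The field $\phi$ has no zero mode and is normalized by Eq.~\eqref{HS}.
Its powers of $L$ and $e^\xi$ cancel against this normalization and leave only the square root of the dielectric constant.
For ice, with bulk Helmholtz free energy $f_i$ per molecule, we obtain
\begin{equation}
Z_i\simeq e^{-\beta Nf_i}\,m\,n_bv_i\Big(\frac{e^\xi\beta\bar CL}{2\pi}\Big)^{3/2}\big(2\pi e^\xi\bar KL\big)^{1/2}\bar\epsilon_J^{\,1/2}.
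\label{Zi}
\end{equation}
Here $\simeq$ means equality up to a factor $1+O(L^{-2})$.
The integer $m$ is the number of equivalent, distinct lattice orientations that are counted as solid.
The order parameter of Ref.~\onlinecite{PC} selects one orientation, so $m=1$.

For the liquid the grand partition function is $\Xi\simeq e^{\beta PV}\epsilon_l^{1/2}$.
The number of molecules has variance $Vk_BT\kappa/v_l^2$, where $\kappa$ is the compressibility and $v_l$ is the volume per molecule.
The standard saddle-point inversion\cite{LP} gives
\begin{equation}
Z_l\simeq e^{-\beta Nf_l}\,\epsilon_l^{1/2}\,v_l\,(2\pi Vk_BT\kappa)^{-1/2}.
\label{Zl}
\end{equation}

\section{Calculation of free energy differences}

At constant pressure we integrate $e^{-\beta PV}Z$ over $V$ with the box shape fixed, as an isotropic barostat does.
Laplace's method replaces $f$ by the chemical potential $\mu$, with relative error $O(1/N)$.
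It also multiplies Eq.~\eqref{Zl} by $(2\pi Vk_BT\kappa)^{1/2}$, so the compressibility of the liquid cancels.
Equation~\eqref{Zi} is multiplied by $(2\pi V/\beta B)^{1/2}$, where $B$ is the isothermal bulk modulus of ice at fixed shape.

The ratio of the two results is the ratio of the probabilities of ice and liquid, $e^{-\beta\Delta G_{l\to i}}$.
It contains $L^{3/2}$ from the phonons, $L^{3/2}$ from the volume fluctuations and $L^{1/2}$ from the ice rules.
Setting $L^3=Nv_i$ and $\Delta\mu=\mu_i-\mu_l$, we reach our main result,
\begin{equation}
\boxed{\beta\Delta G_{l\to i}=N\beta\Delta\mu-\tfrac76\ln N-c+O(N^{-2/3})}
\label{main}
\end{equation}
with
\begin{equation}
e^{c}=m\,n_b\,e^{2\xi}\,\frac{v_i}{v_l}\,\frac{\beta v_i\bar C^{3/2}}{B^{1/2}}\Big(\frac{\bar Kv_i^{1/3}\,\bar\epsilon_J}{2\pi\epsilon_l}\Big)^{1/2}.
\label{c}
\end{equation}
Each quantity in Eq.~\eqref{c} is either geometric or a property of a single bulk phase.
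Each enters $c$ through a logarithm, so rough values suffice.

For an ordinary crystal without charges or ice rules, we omit the fields $\theta$ and $\phi$.
The coefficient $7/6$ then becomes 1, and
\begin{equation}
e^{c}=m\,n_b\,\frac{e^{3\xi/2}}{2\pi}\,\frac{v_i}{v_l}\,\frac{\beta v_i\bar C^{3/2}}{B^{1/2}}.
\label{c0}
\end{equation}

Equation~\eqref{main} gives $\Delta\mu$, and hence the melting temperature $T_m$, from one system size with a bias $O(N^{-5/3})$.
If $c$ is unknown, two boxes of the same shape give
\begin{equation}
\beta\Delta\mu=\frac{\beta\Delta G(N_2)-\beta\Delta G(N_1)+\frac76\ln(N_2/N_1)}{N_2-N_1},
\label{two}
\end{equation}
with a bias of the same order at fixed $N_2/N_1$.
Linear extrapolation in $1/N$ is Eq.~\eqref{two} without the logarithm.
It therefore overestimates $T_m$ by
\begin{equation}
\delta T=\frac76\,\frac{k_BT_m^2}{\Delta h}\,\frac{\ln(N_2/N_1)}{N_2-N_1},
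\label{bias}
\end{equation}
where $\Delta h$ is the enthalpy of fusion per molecule.
Longer sampling cannot remove this error.

\section{Results}

We first test the ingredients of Eq.~\eqref{main} separately.
The dielectric factor can be checked in a dilute gas of dipoles $p$ with number density $\rho$.
There $\frac12\ln\epsilon_l=2\pi\beta\rho p^2/3$ to first order.
This equals $-\beta N$ times the known Ewald self-energy of a dipole in a cubic box, $-2\pi p^2/3V$, as it should.

The proton factor can be checked against the number $W_N$ of ice-rule configurations on a rigid periodic lattice.
Equations~\eqref{K} and \eqref{gauss} give
\begin{equation}
W_N\simeq w^N\big(\pi g_pe^\xi/6\big)^{1/2}N^{1/6}.
\label{W}
\end{equation}
We take $w=1.5074674$ from Kolafa\cite{Kolafa} and $g_p=3.0$ from Yanagawa and Nagle,\cite{YN} and we neglect the small anisotropy of $K$.
Table~\ref{tab1} compares Eq.~\eqref{W} with the independent simulations of Berg \emph{et al.}\cite{Berg}
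We obtain $\chi^2\approx5$ for five points with no adjusted parameter.
The logarithm also explains why those authors found an effective size exponent slightly below one, 0.923(23).

\begin{table}
\caption{\label{tab1}The excess $\ln W_N-N\ln w$ for ice Ih. Box dimensions and simulation values are from the two-state model of Ref.~\onlinecite{Berg}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$&$\xi$&Eq.~\eqref{W}&Simulation\\ \hline
128&1.49&1.78&1.79(2)\\
360&1.46&1.94&1.90(4)\\
576&1.49&2.03&2.03(4)\\
896&1.46&2.09&2.05(4)\\
1600&1.46&2.18&2.10(5)
\end{tabular}
\end{ruledtabular}
\end{table}

Hard spheres test the elastic factor in a crystal that has no harmonic limit.
We use units of the diameter and $k_BT$.
The published elastic constants\cite{Pronk} give $3\ln\bar C\approx10.1$ in a cubic box and $B=41$ (Sec.~\ref{details}).
The coexistence densities are 0.9392 and 1.0375.\cite{Small}
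Equation~\eqref{c0} then gives $c\approx3.4$, and the coexistence pressure of a finite box is too low by $(\ln N+c)/[N(v_l-v_i)]$.

Wilding and Bruce\cite{WB} found $P=11.23(3)$ for $N=256$.
Our correction turns this single value into 11.58(3), in agreement with the reference value\cite{Small} 11.5646(5).
Their extrapolation from three sizes gave 11.49(9).
Their value for $N=108$, 10.94(4), becomes 11.68(4).
At that size the neglected terms amount to about $1.3\,k_BT$.

At constant volume, Polson \emph{et al.}\cite{Polson} fitted the excess free energy of the hard-sphere crystal to $Nf_{\rm ex}-\ln N-b$ and found $b=6.0(2)$.
Equation~\eqref{gauss} and Stirling's formula give $b=\frac32\ln(e^\xi v_i\bar C/2\pi)+\frac12\ln2\pi$.
This is about 6.0 for an $n\times n\times n$ stack of close-packed layers, and 5.3 for a cube aligned with the crystal axes.
The particle numbers that they list for soft spheres suggest layered cells.
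They do not specify the hard-sphere cells, so this is only a consistency check.

We now turn to TIP4P/Ice, for which $v_i=33.0$ \AA$^3$, $v_i/v_l=1.087$ and $\Delta h=5.40$ kJ/mol.\cite{Abascal}
We treat the boxes as cubes.
The zero-temperature elastic constants of Moreira \emph{et al.}\cite{Moreira} give $\bar C\approx7.4$ GPa and $B=18.8$ GPa.
For the other inputs we assume generous ranges: a thermal softening of 0--40\%, $g_p=2.5$--3, $\epsilon_J=1$--1.5 and $\epsilon_l=45$--70.
Equation~\eqref{c} then gives $c=4.3(4)$ near 270 K.

We use the data of Ref.~\onlinecite{PC} at 280 K, the only temperature at which the largest system was determined precisely.
They are $\beta\Delta G_{l\to i}/N=0.037(5)$ for $N=96$ and $0.068(1)$ for $N=288$.
Equation~\eqref{two} gives $\beta\Delta\mu=0.090(3)$.
Equation~\eqref{main} gives 0.106(2) for $N=288$ and 0.137(7) for $N=96$.
We convert these values to melting temperatures with the Gibbs--Helmholtz relation,
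\begin{equation}
\beta\Delta\mu=\frac{\Delta h}{k_B}\Big(\frac1{T_m}-\frac1T\Big)+\frac{\Delta c_P}{k_B}\Big(\ln\frac T{T_m}-1+\frac{T_m}T\Big),
\end{equation}
assuming a heat capacity difference $\Delta c_P=40(10)$ J/(mol K).
The results are collected in Table~\ref{tab2}.
For these two sizes, the bias of a linear extrapolation, Eq.~\eqref{bias}, is 0.75 K.

\begin{table}
\caption{\label{tab2}Melting temperature of TIP4P/Ice. Our errors propagate the input uncertainties and do not include the $O(N^{-5/3})$ term.}
\begin{ruledtabular}
\begin{tabular}{lc}
Method&$T_m$ (K)\\ \hline
Linear extrapolation\cite{PC}&270(2)\\
Eq.~\eqref{two}, $N=96$ and 288&269.9(3)\\
Eq.~\eqref{main}, $N=288$&268.3(3)\\
Eq.~\eqref{main}, $N=96$&265.1(7)\\
Coexistence\cite{Conde}&269.8(1)\\
Coexistence\cite{SCAN}&269
\end{tabular}
\end{ruledtabular}
\end{table}

Our three estimates are not mutually consistent.
Taken together, the two data points imply $c=-0.2(7)$ rather than $4.3(4)$.
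Equivalently, if the larger box is asymptotic, the smaller one departs from Eq.~\eqref{main} by about $3\,k_BT$.
This departure has the same sign as the one for 108 hard spheres, but it is larger.
It could come from higher-order terms, since the box side at $N=96$ is less than twice the interaction cutoff.
It could also come from a size-dependent sampling error or from a failure of our assumption.
The published data cannot distinguish among these causes, and the agreement of the two-size estimate with direct coexistence may be partly accidental.

Finally, Eq.~\eqref{c} matters when polymorphs are compared.
Ice Ih has $n_b=4$ and ice Ic has $n_b=2$.
Apart from differences in box shape and elastic anisotropy, this favors ice Ih by $k_BT\ln2/N$ per molecule, or 16 J/mol at $N=96$.
The effect does not cancel when both polymorphs are simulated with the same $N$.

\section{Conclusions}

We have replaced the fitted $1/N$ extrapolation of the ice--liquid free energy difference by an asymptotic law with no fitted parameter.
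Its logarithmic coefficient, $7/6$, does not depend on the details of the model.
Its constant follows from elastic, dielectric and geometric data.
The law lowers the finite-size bias of the melting temperature from $O(N^{-1})$ to $O(N^{-5/3})$ and requires only one system size.
A simpler version applies to ordinary crystals.

The mode sum and the harmonic case are proved.
The general case is a derivation to all orders of perturbation theory under the stated assumption.
Its proton and elastic parts agree with independent simulations.
The complete constant has not been confirmed for a molecular model of water, and we have not improved on the best numerical value of $T_m$ for TIP4P/Ice.
A precise calculation with several hundred molecules, together with a coexistence calculation for the same Hamiltonian, would test it directly.

\section{\label{details}Mathematical details}

\emph{Proof of the lemma.}
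Let $\chi(k)$ be a smooth cutoff function equal to one near the origin.
If $p$ is smooth and rapidly decreasing, Poisson summation gives
\begin{equation}
\Delta_Lp=-p(0)+O(L^{-M})\quad\text{for every }M.
\label{smooth}
\end{equation}
It therefore suffices to treat $\chi h$, $\chi g$ and $\chi\ln k^2$.

Suppose that $p$ has compact support and $|\partial^\alpha p|\le C_\alpha k^{\nu-|\alpha|}$ with $\nu\ge0$.
Split it smoothly into a piece supported in $k\lesssim1/L$ and shells $k\approx2^j/L$, $j\ge0$.
The first piece contributes $O(L^{-\nu})$.
In the variable $\mathbf q$, integration by parts bounds the Fourier transform of shell $j$ at $\mathbf R\ne0$ by a constant times $(2^j/L)^\nu2^{3j}(2^jR)^{-M}$.
Summing over $\mathbf R$ and $j$ with $M>\nu+3$ gives $\Delta_Lp=O(L^{-\nu})$.

The case $\nu=2$ disposes of $\chi h$.
The case $\nu=0$ shows that $\Delta_L(\chi g)$ is bounded, uniformly in $L$, by finitely many derivatives of $g$.
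It also converges faster than any power of $L$, because increasing $L$ changes only the shells with $2^j\gtrsim L$.
We may therefore evaluate its limit one harmonic at a time.
By Eq.~\eqref{smooth}, the component $g_0$ contributes $-g_0$.

For $l\ge2$ we use the splitting of Nijboer and de Wette.\cite{NW}
Let $P_l(\mathbf q)=q^lg_l(\hat{\mathbf q})$, which is a harmonic polynomial, and let $t_0=L^{-2}$.
The function
\begin{equation}
\frac{\pi^{l/2}}{\Gamma(l/2)}\int_{t_0}^\infty t^{l/2-1}P_l(\mathbf q)\,e^{-\pi tq^2}\,dt
\end{equation}
differs from $\chi g_l$ by a smooth, rapidly decreasing function of $\mathbf k$ that vanishes at the origin.
Its integral over $\mathbf k$ is zero.
For $t>1$ we sum over $\mathbf q$ directly.
For $t<1$ we use
\begin{equation}
\sum_{\mathbf q}P_l(\mathbf q)e^{-\pi tq^2}=\frac{(-1)^{l/2}}{t^{l+3/2}}\sum_{\mathbf R}P_l(\mathbf R)e^{-\pi R^2/t}.
\label{theta}
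\end{equation}
As $t_0\to0$, the two ranges give the two sums in Eq.~\eqref{zeta}.

For the logarithm, let $E=\Gamma(0,k^2/4\pi)=\int_{t_0}^\infty e^{-\pi tq^2}dt/t$.
The function $\chi\ln k^2+E$ is smooth and equals $\ln4\pi-\gamma_E$ at the origin.
Moreover,
\begin{equation}
\Delta_LE=\int_{t_0}^\infty\frac{dt}{t}\Big(\sum_{\mathbf q\ne0}e^{-\pi tq^2}-t^{-3/2}\Big).
\end{equation}
Splitting at $t=1$ and using Eq.~\eqref{theta} with $l=0$ gives $\Delta_LE=S-\frac23+\ln t_0$, up to exponentially small terms.
Here $S$ denotes the two sums in Eq.~\eqref{xi}.
Equation~\eqref{smooth} now gives $\Delta_L(\chi\ln k^2)=2\ln L-\xi$, which completes the proof.

\emph{Harmonic crystals.}
Let $\mathsf D(\mathbf k)$ be the Fourier transform of the force-constant matrix of a crystal with $n_b$ atoms per cell.
Stability means that $\mathsf C$ is positive definite and that the only zero modes of $\mathsf D$ are the three translations at $\mathbf k=0$.
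Let $\mathsf D_o$ be the optical block at $\mathbf k=0$.
The determinant of $\mathsf D$ is analytic and even in $\mathbf k$.
Taking the Schur complement of the optical block gives
\begin{equation}
\det\mathsf D=(v_ik^2C)^3\det\mathsf D_o\,\big(1+O(k^2)\big).
\end{equation}
In orthonormal coordinates the translations span a volume $n_bv_iN^{3/2}$, so
\begin{equation}
Z=\frac{n_bv_iN^{3/2}}{\det(\beta\mathsf D_o/2\pi)^{1/2}}\prod_{\mathbf k\ne0}\det\Big(\frac{\beta\mathsf D(\mathbf k)}{2\pi}\Big)^{-1/2}.
\end{equation}
A partition of unity on the Brillouin zone reduces the logarithm of the product to the lemma with $n=3$.
The factor $\det\mathsf D_o$ cancels, and Eq.~\eqref{gauss} follows.

\emph{Box averages.}
The following estimates truncate the harmonic expansion and affect $c$ at about the level of 0.1.
For hard spheres at melting, the constants of Ref.~\onlinecite{Pronk} in cubic axes are $C_{11}\approx72$, $C_{12}\approx20$ and $C_{44}\approx44.6$.
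The acoustic matrix is built from $C_{11}-P$, $C_{12}+P$ and $C_{44}-P$, and $B=(C_{11}+2C_{12}+P)/3$.
We find
\begin{equation}
\ln\det\mathsf C\approx10.70+0.99h_4+3.8h_6-1.15h_8,
\end{equation}
where $h_4$, $h_6$ and $h_8$ are the components of degree 4, 6 and 8 of $\sum x^4$, $x^2y^2z^2$ and $\sum x^8$ on the unit sphere.
In the aligned cube their values of $\zeta$ are $1.115$, $-0.015$ and $0.427$, so $3\ln\bar C\approx10.1$.
In the layered box, with sides in the ratio $1:\sqrt{3/4}:\sqrt{2/3}$ and $\xi=1.49$, they are about $-0.49$, $-0.03$ and $0.04$, so $3\ln\bar C\approx11.4$.

For TIP4P/Ice, $\det\mathsf C$ is 221, 303 and 248 GPa$^3$ at $0^\circ$, $45^\circ$ and $90^\circ$ from the $c$ axis.
In terms of Legendre polynomials, $\ln\det\mathsf C\approx5.61+0.02P_2-0.24P_4$.
In a cube $\zeta(P_2)=0$ and $\zeta(P_4)=1.63$, which gives $\bar C\approx7.4$ GPa.

\section*{Data Availability Statement}
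No new data were generated. The numerical inputs come from the cited works or are stated as assumptions.

\end{document}
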